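# One-edit text indexing from exact-matching tools: a short proof of Belazzougui's bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belazzougui showed how to index a text of length $n$ so that the $occ$ substrings within edit distance one of a length-$m$ pattern are reported in $O(m+occ)$ time. The index takes $O(n\log^{1+\varepsilon}n)$ bits in general and $O(n\log^\varepsilon n)$ bits over a constant alphabet. His proof treats patterns of polylogarithmic length and imports two further approximate indexes for longer ones. We give a simpler proof of all his trade-offs that imports no result on approximate matching. For large alphabets, one structure handles every pattern length. For constant alphabets, long patterns reduce to plain range trees through a counting lemma: only $O((n\log n)/\ell)$ text positions are mispredicted by some context of length at least $\ell$.

## 1. Introduction

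A *match* of a pattern $P$ in a text $T$ is a fragment $T[a..b)$ at edit distance at most one from $P$. Let $m=|P|\ge1$, and let $occ$ be the number of matches. At most three matches start at any position, so counting starting positions instead changes no bound.

We work in the word RAM with $\Theta(\log n)$-bit words, and each letter fits in a word. Fix a constant $0<\varepsilon<1$, and let $(\beta,\tau)$ be either of the pairs

$$\text{(a)}\quad \beta=\frac{\log^\varepsilon n}{\varepsilon},\ \ \tau=\frac1\varepsilon;\qquad\qquad \text{(b)}\quad \beta=\tau=\log\log n .$$

**Theorem** (Belazzougui [2]). *Every text of length $n$ has an index that reports all matches of any pattern in $O((m+occ)\tau)$ worst-case time and occupies*

1. *$O(n\beta\log n)$ bits, for an arbitrary integer alphabet;*
2. *$O(n\beta)$ bits, for an alphabet of constant size.*

Part 1 with (a) is Theorem 4 of [2]. Part 2 with (a) and (b) gives both variants of its Theorem 3. The bounded-length Theorems 1 and 2 of [2] follow as special cases. Queries are deterministic and always correct. As in [2], the theorem makes no claim about construction time.

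### Previous results

The earlier bounds were as follows.

| Source | Alphabet | Bits | Query time |
|---|---|---|---|
| Buchsbaum et al. [7], improving [1] | any | $O(n\log^2n)$ | $O(m\log\log n+occ)$ |
| Cole et al. [11] | any | $O(n\log^2n)$ | $O(m+\log n\log\log n+occ)$ |
| Lam et al. [21] | constant | $O(n\log^\varepsilon n)$ | $O(m\log\log n+occ)$ |
| Chan et al. [8] | constant | $O(n\log n)$ | $O(m+\log n\log\log n+occ)$ |

For Hamming distance, Kociumaka and Radoszewski [20] recently extended the last row to all alphabets. Bibbens, Borevitz and McCauley [5] give further trade-offs for that distance. Both keep additive polylogarithmic terms. To my knowledge, the theorem still gives the smallest indexes with $O(m+occ)$ query time, and [2] contains its only published proof.

### What is new

The contribution is the proof. The table compares it with that of [2].

| Case | Proof in [2] | Proof here |
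|---|---|---|
| Large alphabet, long patterns | Imports an index of Chan et al. [9], built on the errata trees of [11] | No separate case |
| Large alphabet, short patterns | Fingerprints, substitution stores for each position and weight class, coloured range reporting, generalized weight decomposition | Rank sets on light edges, a scanned list at each node, one telescoping sum |
| Constant alphabet, long patterns | Imports a second, compressed index from [9] | One counting lemma and range trees |
| Constant alphabet, short patterns | Weak prefix search and verification | The same argument |
| Weak prefix search | Imported from [3] | Proved in Section 3 |

Two new arguments make this possible. The scan of Lemma 6 replaces coloured range reporting and the weight classes. Lemma 7, which I have not seen stated before, replaces the errata-tree machinery for long patterns.

The following ideas are borrowed, and are proved here in the form needed.

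- Heavy and light letters were used for this problem in [11].
- Coding a letter by its frequency rank is from [2], as is Section 5.1.
- Lemma 3 and Corollary 4 are versions of results of Belazzougui, Boldi, Pagh and Vigna [3].
- Lemma 5 is the substring concatenation method of Bille et al. [6]. We do not need its weighted-ancestor structure.
- A bit vector is used to skip a forbidden letter in [20].
- The grid of prefix and suffix ranks is due to Amir et al. [1].

## 2. Preliminaries

Let $T=T[0..n)$ end with a unique smallest symbol $\#$ outside the alphabet $\Sigma$. Patterns and matches do not contain $\#$. Put $w=\lceil\log_2n\rceil$ and assume $n\ge4$.

Let $SA$ be the suffix array and $ISA$ its inverse. Write $I(W)$ for the interval of ranks of the suffixes that start with $W$. Then $s(W)=|I(W)|$ is the number of occurrences of $W$. The empty string has $s=n$.

### Imported tools

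We use only the following standard facts.

**F1 (hashing and bits).** A dictionary on $K$ keys of $O(w)$ bits takes $O(K)$ words and has constant lookup time [13]. A function from such keys to $r$-bit values, $1\le r=O(w)$, can be stored in a *table* of $O(Kr+w)$ bits with constant lookup time, if non-keys may return arbitrary values [17]. Bit vectors support rank and select in constant time and linear space [10]. The highest set bit of a word can be found in constant time [14].

**F2 (suffix trees [16]).** In $O(n)$ words one can store $SA$, $ISA$ and the suffix tree, with constant-time child lookup (by F1) and constant-time longest-common-prefix queries between suffixes. The loci of all prefixes and suffixes of $P$ that occur in $T$ can be found in $O(m)$ total time.

**F3 (compressed exact indexes).** Over a constant alphabet, $O(n)$ bits suffice to compute $I(cW)$ from $I(W)$ and a letter $c$ in constant time [12]. Also, $O(n\beta)$ bits suffice to access $SA$ and $ISA$ in $O(\tau)$ time [15, 21, 22].

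**F4 (range trees [4]).** A set of $K$ points in the plane can be stored in $O(K\log(2K))$ words so that the $f$ points in an axis-parallel query rectangle are reported in $O(\log(2K)+f)$ time.

### Testing a concatenation

Let $\varphi_d(r)=ISA[SA[r]+d]$. For $W,Y\in\Sigma^*$, the map $\varphi_{|W|}$ is increasing on $I(W)$, and

$$r\in I(WY)\iff r\in I(W)\ \text{ and }\ \varphi_{|W|}(r)\in I(Y).\tag{1}$$

### Variants

A *variant at index $i$*, where $0\le i<m$, is a string $XcY$ with $X=P[0..i)$ and $c\in\Sigma\setminus\{P[i]\}$, of one of three forms:

- insertion: $Y=P[i..m)$;
- substitution: $Y=P[i+1..m)$;
- deletion: $i\le m-2$, $c=P[i+1]$ and $Y=P[i+2..m)$.

**Lemma 1.** *The strings within edit distance one of $P$ are $P[0..m-1)$, $P$, the strings $Pc$, and the variants. No string appears twice in this list.*

*Proof.* The first three kinds cover the case where one of the two strings is a prefix of the other. Otherwise they first differ at some index $i$. Removing a common prefix preserves edit distance. After removing it, the single edit must change the first letter, which gives the three forms. A variant determines $i$ by its first difference from $P$, and its form by its length. ∎

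Matches of the first three kinds are read off from $I(P[0..m-1))$ and $I(P)$. So it remains to list the occurrences of the variants. We always skip variants whose $X$ or $Y$ does not occur in $T$.

### Heavy and light symbols

Let $X\in\Sigma^*$ occur in $T$. The *heavy* symbol after $X$ is the $c\in\Sigma\cup\{\#\}$ that maximizes $s(Xc)$, with ties broken alphabetically. Every other symbol $c$ is *light* after $X$ and satisfies $s(Xc)\le s(X)/2$.

If $c$ is light after $X$ and $Xc$ occurs, call $(X,c)$ a *light edge*. Then $X$ is a branching node of the suffix tree, so there are fewer than $n$ light edges.

**Lemma 2.** *Any string has at most $w$ prefixes $Xc$ such that $(X,c)$ is a light edge. Moreover, summing over all light edges,*

$$\sum s(Xc)\ \le\ \sum s(Xc)\log_2\frac{s(X)}{s(Xc)}\ \le\ nw.\tag{2}$$

*Proof.* Over the prefixes $Xc$ of one string that occur in $T$, the nonnegative terms $\log_2(s(X)/s(Xc))$ telescope to at most $w$. Each light edge contributes at least 1. For (2), add this bound over the $n$ suffixes of $T$. Exactly $s(Xc)$ of them start with $Xc$. ∎

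## 3. Weak prefix search

We regard every node of a tree as its own ancestor.

**Lemma 3.** *Consider an ordered rooted tree of constant degree with $N\le n$ leaves, whose nodes have distinct $O(w)$-bit names. There is a structure of $O(N\beta+w\tau)$ bits that, given a node $z$ of depth less than $w^8$, returns the interval of ranks of the leaves below $z$ in $O(\tau)$ time.*

*The node is given by its depth and a constant-time procedure that names its ancestor at any requested depth. On input that describes no node, the time bound holds and the answer is arbitrary.*

*Proof.* The *head* of $z$ is its highest ancestor with the same set of leaves. There are at most $2N$ heads. We show how to get the interval of a head, and then how to find the head of $z$.

*The interval of a head.* Call a node *big* if it has depth less than $w^8$ and more than $w^9$ leaves. There are at most $N/w^9$ big nodes at each depth, hence at most $N/w$ in all. The *anchors* are the root and the children of big nodes. A table of their intervals takes $O(N+w)$ bits.

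For each head of depth less than $w^8$, tabulate the depth of its lowest anchor ancestor and the differences between the endpoints of their two intervals. That anchor either is the head itself or is not big, so the differences are at most $w^9$. This takes $O(\log w)=O(\beta)$ bits per head.

*Finding the head.* Let $B=\lceil w^{\varepsilon/2}\rceil$ in setting (a) and $B=2$ in setting (b). Put $t=\lceil 8\log_Bw\rceil$. Then $t=O(\tau)$ and $tB\log B=O(\beta)$.

A node $u$ is *$k$-aligned* if $B^k$ divides its depth. For such a node:

- $H_k(u)$ is the highest $k$-aligned ancestor of $u$ with the same leaves as $u$.
- The *$k$-piece* of $u$ consists of $u$ and its descendants at most $B^k$ levels below it. The piece is *forked* if it is not a single downward path.

Each internal node of the tree is internal in exactly one $k$-piece. So if the $k$-pieces, viewed as trees, have $f_1,f_2,\dots$ leaves, then $\sum_j(f_j-1)=N-1$. Hence the forked $k$-pieces have at most $2N$ leaves in total.

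For $0\le k<t$, the keys of *table $k$* are the $k$-aligned nodes that lie in forked $(k+1)$-pieces. There are at most $2N(B+1)$ keys. For each key $u$, store whether its $k$-piece is forked, and the number

$$d_k(u)=\min\{B,\ (\operatorname{depth}u-\operatorname{depth}H_k(u))/B^k\}.$$

The $t$ tables take $O(NtB\log B+tw)$ bits, as required.

Let $z_k$ be the lowest $k$-aligned ancestor of $z$. For $k=t,\dots,0$ we compute $H_k(z_k)$ and a bit telling whether the $k$-piece of $z_k$ is forked. For $k=t$ the node is the root, and we store its bit.

Suppose both are known for $k+1$, and put $y=H_{k+1}(z_{k+1})$.

- If the $(k+1)$-piece of $z_{k+1}$ is forked, then $z_k$ is a key of table $k$. The table gives the new bit. It also gives $H_k(z_k)$ if $d_k(z_k)<B$.
- If that piece is not forked, then neither is the $k$-piece of $z_k$, which it contains.

We still need $H_k(z_k)$ when the $(k+1)$-piece is not forked, or when $d_k(z_k)=B$. In both cases $z_k$ has the same leaves as $z_{k+1}$, and hence as $y$. So $H_k(z_k)=H_k(y)$. If $y$ is the root, we are done. Otherwise the ancestor $B^{k+1}$ levels above $y$ has more leaves than $y$. Its $(k+1)$-piece is therefore forked. Thus $y$ is a key of table $k$ with $d_k(y)<B$, and the table gives $H_k(y)$.

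Each round takes constant time, and $H_0(z_0)$ is the head of $z$. On invalid input we stop whenever a computed depth is out of range. ∎

**Corollary 4.** *Every nonempty set $A\subseteq[0,n)$ of integers has a* finder *of $O(|A|\beta+w\tau)$ bits. Given an interval $I$, it returns at most two positions in the sorted list of $A$, in $O(\tau)$ time. If $A$ meets $I$, one of these positions holds an element of $I$.*

*Proof.* Apply Lemma 3 to the binary trie of the $w$-bit elements of $A$. Name each node by its bit string with a 1 prepended. Let $I=[a,b]$. If $a=b$, query the leaf $a$.

Otherwise let $u$ be the longest common prefix of $a$ and $b$. Every element of $I$ starts with $u0$ or $u1$. If an element of $A\cap I$ starts with $u0$, then the largest element of $A$ starting with $u0$ is in $I$. The same holds for $u1$ and the smallest element. Two queries give these two positions. Discard any position that is out of range. ∎

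## 4. Arbitrary alphabets

### The index

Store the structures of F2. Each suffix-tree node $X$ also records its interval, its children in order of decreasing size, and $p(X)$. Here $p(X)$ is the starting position of the suffix obtained by appending heavy symbols to $X$ until $\#$ is reached. A string whose locus is inside an edge has the same $I$ and $p$ as the lower end of that edge.

Add the following two components.

**At each light edge $(X,c)$ with $c\ne\#$,** store a finder for the set
$$A(X,c)=\varphi_{|X|+1}(I(Xc)).$$
A dictionary maps the triple $(p(X),|X|,c)$ to this edge.

**At each node $X$ that has such edges,** store a finder for the disjoint union
$$A(X)=\bigcup_c A(X,c).$$
Label each element of $A(X)$ by its letter $c$, and cut the sorted list into maximal *runs* of equal labels. Store a bit vector marking where the runs start, and store the label of each run.

A label is written in binary as the rank of $c$ in the size order of the children of $X$. A second bit vector delimits these codes. We can then find the run containing a list position, and the label of a run, in constant time. The sets themselves are not stored.

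**Space.** There are $O(n)$ finders, and by (2) their sets have total size at most $2nw$. So the finders take $O(nw\beta+nw\tau)=O(nw\beta)$ bits.

The rank of $c$ at $X$ is at most $s(X)/s(Xc)$, so its code has at most $2\log_2(s(X)/s(Xc))$ bits. It labels at most $s(Xc)$ runs. By (2), all codes and bit vectors take $O(nw)$ bits. Everything else takes $O(n)$ words.

### Queries

First compute the loci of the prefixes and suffixes of $P$, in $O(m)$ time.

**Lemma 5.** *The $f$ occurrences of a given variant $XcY$ can be listed in $O(\tau+f)$ time.*

*Proof.* Find the locus of $W=Xc$ by a child lookup, and stop if $W$ does not occur. Since $Y$ occurs at a known position of $T$, one query gives the length $k$ of the longest common prefix of $Y$ and $T[p(W)+|W|..n)$.

If $k=|Y|$, then $ISA[p(W)]\in I(WY)$.

Otherwise write $WY=X'c'Y'$, where $X'=W\,Y[0..k)$ and $c'=Y[k]$. Then $p(X')=p(W)$, the letter $c'$ is light after $X'$, and $Y'$ is a suffix of $P$. Look up $(p(W),|X'|,c')$ in the dictionary. If it is absent, $WY$ does not occur.

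If it is present, query the finder of $A(X',c')$ with $I(Y')$. As $\varphi_{|X'|+1}$ is increasing on $I(X'c')$, the $j$-th element of this set comes from the $j$-th rank of $I(X'c')$. So we obtain at most two ranks. By (1), one of them lies in $I(WY)$ if that interval is nonempty. Test them using (1).

Once one rank in $I(WY)$ is known, scan left and right from it, using (1), to list the whole interval. ∎

This handles all deletion variants in $O(m\tau+occ)$ time. Insertions and substitutions give $2m$ pairs $(X,Y)$, for which the letter $c$ is unknown.

**Lemma 6.** *Fix such a pair, with $X=P[0..i)$. The $f$ occurrences of all the strings $XcY$ with $c\in\Sigma\setminus\{P[i]\}$ can be listed in $O((1+f)\tau)$ time.*

*Proof.* To *try* $c$ means to apply Lemma 5 to $XcY$, unless $c\in\{P[i],\#\}$ or $c$ has already been tried for this pair. Tried letters are marked on the children of $X$, and the marks are cleared afterwards.

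First try the heavy symbol after $X$. Then, if $A(X)$ is defined, query its finder with $I(Y)$. From the run containing each returned position, make one walk to the left and one to the right. Each walk begins with that run and tries the label of every run it visits. It stops at the end of the list, or by the following rule.

> Stop after the $k$-th run of the walk if fewer than $\lfloor k/2\rfloor$ occurrences have been listed so far for this pair.

There are at most four walks, and each visits at most $2f+2$ runs. This gives the time bound.

For completeness, note that by (1) the elements of $A(X)\cap I(Y)$ with label $c$ correspond one-to-one to the occurrences of $XcY$, for each light letter $c$. Call a run *useful* if it contains an element of $I(Y)$. The useful runs are consecutive. If there are any, one of the starting runs is useful.

Suppose the first $k$ runs of a walk are useful. Adjacent runs have different labels, so at least $\lfloor k/2\rfloor$ of them have a label other than $P[i]$. Each of these accounts for a different occurrence, which has been listed because its label was tried. So the rule does not stop the walk. Hence every useful run is visited. ∎

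By Lemma 1 no match is listed twice. The total time is $O((m+occ)\tau)$, which proves part 1 of the theorem.

## 5. Constant alphabets

Let $\sigma=|\Sigma|=O(1)$. Store the structures of F3 for $T$, and the $O(n)$-bit structure of F3 for the reversed text.

For $0\le u<n$, let $\rho(u)$ be the rank of $T[0..u)$ among these $n$ prefixes, compared from right to left. For $W\in\Sigma^*$, the ranks of the prefixes ending with $W$ form an interval $J(W)$ of size $s(W)$. The index of the reversed text computes $J(Wc)$ from $J(W)$ in constant time.

A query begins by computing the following in $O(m)$ time:

- $I(Y)$ for every suffix $Y$ of $P$.
- $J(X)$ and $J(Xc)$, and hence $s(Xc)$, for every prefix $X$ of $P$ and every $c\in\Sigma$.
- $I(X)$, all $I(Xc)$, and the heavy symbol after $X$, for every prefix $X$ that occurs.

For the last item, process the prefixes by increasing length. The interval $I(X)$ splits into the intervals $I(Xc)$ in alphabetical order. Their sizes are known, with $\#$ taking the remainder.

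### 5.1 Patterns with $m\le w^7$

We name strings by Karp–Rabin fingerprints [19]. Read a string as an integer in base $\sigma+2$ with nonzero digits, and reduce it modulo a prime $\pi$. The substrings of $T$ give $O(n^4)$ nonzero differences, each with $O(n)$ prime factors. So some prime $\pi=n^{O(1)}$ gives distinct substrings distinct names.

Build the structure of Lemma 3 on the uncompacted trie of the suffixes of $T$. It takes $O(n\beta)$ bits.

At query time, compute the names of the prefixes of $P$ and the first $m+1$ powers of the base modulo $\pi$. A prefix of a variant consists of at most two fragments of $P$ and one letter, so its name now takes constant time to compute.

There are $O(m)$ variants, each of length at most $m+1<w^8$. For each variant $XcY$, query the structure and test the first returned rank by (1), with $W=Xc$. If the variant occurs, the returned interval is correct and the test succeeds, so we list the interval. If it does not occur, the test fails. The total time is $O((m+occ)\tau)$.

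### 5.2 Few positions are light in a long context

Call a position $q$ of $T$ *$k$-light* if $k\le q$ and $T[q]$ is light after $T[q-k..q)$.

**Lemma 7.** *For an integer $\ell\ge1$, let $Q$ be the set of positions that are $k$-light for some $k\ge\ell$. Then $|Q|\le2nw/\ell$.*

*Proof.* By (2), there are at most $nw$ pairs $(q,k)$ such that $q$ is $k$-light. So for some $k_0\in[0,\ell)$, at most $nw/\ell$ positions are $k_0$-light. Call these positions *bad* and all others *good*.

For $X\in\Sigma^*$ with $|X|\ge\ell$, let $E(X)$ be the set of the $s(X)$ positions that immediately follow an occurrence of $X$. All good positions in $E(X)$ carry the same symbol, namely the heavy symbol after the last $k_0$ letters of $X$.

Let $q\in Q$ be good. Choose $X_q$ with $|X_q|\ge\ell$ and $q\in E(X_q)$, such that $T[q]$ is light after $X_q$. All good positions in $E(X_q)$ carry this light symbol. So at most half of $E(X_q)$ is good.

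Any two sets $E(X)$ are nested or disjoint: if they meet, one of the strings is a suffix of the other. Hence the maximal sets among the $E(X_q)$ are disjoint. They cover the good positions of $Q$, and each contains at least as many bad positions as good ones. So $Q$ has at most $nw/\ell$ good positions, as well as at most $nw/\ell$ bad ones. ∎

The lemma holds over any alphabet. It is similar in spirit to the $O(n\log n)$ bound on the sum of irreducible LCP values [18], which we do not use.

### 5.3 Patterns with $m>w^7$

Take $\ell=w^6$, so that $|Q|\le2n/w^5$.

**The index.** Consider every pair $0\le u\le v<n$ with $v-u\le w+1$ and $[u,v]\cap Q\ne\emptyset$. Consider every $M\in\Sigma^*$ that is at edit distance one from $T[u..v)$ and is not a prefix of $T[u..n)$. For each such choice, add the point
$$(\rho(u),\ ISA[v]),\quad\text{tagged with }(u,v),$$
to a set $\Pi_M$. Keep each nonempty $\Pi_M$ in a range tree, and keep the strings $M$ in a trie.

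There are $O(|Q|w^2)$ pairs, with $O(w)$ strings each, so there are $O(n/w^2)$ points. Each point costs $O(w)$ words in its range tree and in the trie. The total is $O(n)$ bits.

**Query, step 1.** Call an index $i$ *direct* if $X=P[0..i)$ occurs, and either $i<\ell$ or $P[i]$ is light after $X$. By Lemma 2 there are at most $\ell+w+1$ direct indices. The extra one allows for the index at which the prefixes of $P$ stop occurring.

For each of the $O(1)$ variants $XcY$ at a direct index, find $I(XcY)$ by binary search inside $I(Xc)$, using (1) and the monotonicity of $\varphi_{i+1}$. Then list that interval. The searches cost $O(\ell w\tau)=O(m\tau)$ in total.

**Query, step 2.** Cut $P$ into $\lceil m/w\rceil$ nonempty blocks of length at most $w$. For each block $M$, write $P=UMV$, where $U$ and $V$ are the parts before and after the block. Look up $M$ in the trie, and report the points of $\Pi_M$ in the rectangle $J(U)\times I(V)$. A reported point with tag $(u,v)$ gives the match
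$$T[u-|U|..v+|V|)=U\,T[u..v)\,V.$$

At the start of this match, the text begins with $U$ but not with $UM$. So the match determines the block, and then also $u$ and $v$. Step 2 therefore reports no match twice. It spends $O(w)$ time per block plus $O(1)$ per match, which is $O(m+occ)$ in total.

**Completeness.** Suppose a variant $XcY$ at a non-direct index $i$ occurs at position $p$. Then $i\ge\ell$ and $P[i]$ is heavy after $X$. So $c=T[p+i]$ is light after $X$, and $p+i\in Q$.

Let $M$ be the block containing index $i$, with $P=UMV$. The edit replaces $P[i]$, deletes it, or inserts a letter just before it. So the variant equals $UM'V$, with $M'$ at edit distance one from $M$. Put $u=p+|U|$ and $v=u+|M'|$. Then:

- $T[u..v)=M'$, $v<n$ and $v-u\le w+1$.
- $u\le p+i\le u+|M|-1\le v$, so $[u,v]$ meets $Q$.
- $M$ is not a prefix of $T[u..n)$, because $T[p+i]\ne P[i]$.

Thus $\Pi_M$ contains the point tagged $(u,v)$. It lies in $J(U)\times I(V)$, so step 2 reports the match.

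Each match is found at most twice, once in step 2 and once outside it. A scratch array of $3n$ bits, indexed by start and length, suppresses repeats. The bits that were set are cleared after the query.

The whole index takes $O(n\beta)$ bits and answers every query in $O((m+occ)\tau)$ time. This proves part 2 and completes the proof of the theorem. ∎

## References

1. A. Amir, D. Keselman, G. M. Landau, M. Lewenstein, N. Lewenstein, M. Rodeh. Text indexing and dictionary matching with one error. *J. Algorithms* 37(2), 2000.
2. D. Belazzougui. Improved space-time tradeoffs for approximate full-text indexing with one edit error. arXiv:1103.2167, 2011; *Algorithmica*, 2015.
3. D. Belazzougui, P. Boldi, R. Pagh, S. Vigna. Fast prefix search in little space, with applications. *ESA* 2010.
4. M. de Berg, O. Cheong, M. van Kreveld, M. Overmars. *Computational Geometry: Algorithms and Applications*, 3rd ed., Chapter 5. Springer, 2008.
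5. J. Bibbens, L. Borevitz, S. McCauley. Space-efficient text indexing with mismatches using function inversion. arXiv:2604.01307, 2026.
6. P. Bille, P. H. Cording, I. L. Gørtz, F. R. Skjoldjensen, H. W. Vildhøj, S. Vind. Dynamic relative compression, dynamic partial sums, and substring concatenation. *ISAAC* 2016; arXiv:1504.07851.
7. A. L. Buchsbaum, M. T. Goodrich, J. Westbrook. Range searching over tree cross products. *ESA* 2000.
8. H.-L. Chan, T.-W. Lam, W.-K. Sung, S.-L. Tam, S.-S. Wong. Compressed indexes for approximate string matching. *Algorithmica*, 2010.
9. H.-L. Chan, T.-W. Lam, W.-K. Sung, S.-L. Tam, S.-S. Wong. A linear size index for approximate pattern matching. *CPM* 2006; *J. Discrete Algorithms*, 2011.
10. D. R. Clark. *Compact Pat Trees*. PhD thesis, University of Waterloo, 1996.
11. R. Cole, L.-A. Gottlieb, M. Lewenstein. Dictionary matching and indexing with errors and don't cares. *STOC* 2004.
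12. P. Ferragina, G. Manzini. Indexing compressed text. *J. ACM* 52(4), 2005.
13. M. L. Fredman, J. Komlós, E. Szemerédi. Storing a sparse table with O(1) worst case access time. *J. ACM* 31(3), 1984.
14. M. L. Fredman, D. E. Willard. Surpassing the information theoretic bound with fusion trees. *J. Comput. Syst. Sci.* 47(3), 1993.
15. R. Grossi, J. S. Vitter. Compressed suffix arrays and suffix trees with applications to text indexing and string matching. *SIAM J. Comput.* 35(2), 2005.
16. D. Gusfield. *Algorithms on Strings, Trees, and Sequences*. Cambridge University Press, 1997.
17. T. Hagerup, T. Tholey. Efficient minimal perfect hashing in nearly minimal space. *STACS* 2001.
18. J. Kärkkäinen, G. Manzini, S. J. Puglisi. Permuted longest-common-prefix array. *CPM* 2009.
19. R. M. Karp, M. O. Rabin. Efficient randomized pattern-matching algorithms. *IBM J. Res. Dev.* 31(2), 1987.
20. T. Kociumaka, J. Radoszewski. Space-efficient k-mismatch text indexes. *SODA* 2026; arXiv:2510.26264.
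21. T.-W. Lam, W.-K. Sung, S.-S. Wong. Improved approximate string matching using compressed suffix data structures. *Algorithmica*, 2008.
22. S. S. Rao. Time-space trade-offs for compressed suffix arrays. *Inform. Process. Lett.* 82(6), 2002.
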